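# Mass and Velocity Distributions in Traffic Flows with Input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-lane traffic without passing when cars enter the road at a steady rate, with a velocity density $P_0(v)\simeq av^\mu$ as $v\to0$. This problem has so far been treated through a closure that neglects correlations between clusters. We determine its long-time behavior without a closure, for every $\mu>-1$. In the marginal case $\mu=0$, the car survival probability and the joint mass-velocity distribution are obtained in closed form. The cluster concentration grows as $\sqrt{(\pi a/2)\ln t}$, which corrects the earlier prediction by a factor $\sqrt\pi/2$. For $\mu>0$ we prove convergence to a steady state, in which the density of clusters heavier than $m$ is of order $m^{-\mu/(2\mu+2)}$. For $\mu<0$ we prove that the joint distribution has a scaling limit. The main tool is an inequality that compares traffic with a fragmentation process in which velocity plays the role of time.

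## I. Introduction

Where passing is impossible, slow cars collect platoons. Newell recognized that the slowest drivers control this process [1]. Ben-Naim, Krapivsky and Redner solved its ballistic version for cars that are all present initially, and found the joint distribution of cluster mass and velocity [2]. Related coarsening occurs in exclusion processes with random hopping rates [3,4]. Ballistic models with passing have been studied through approximate kinetic equations [5-7], and Ref. [8] reviews this work.

A road that is continually fed with cars is less well understood. Ref. [2] wrote a nonlinear integral equation for the velocity distribution in this case and analyzed it heuristically. It predicted power-law growth of the concentration for $\mu<0$, and a steady state for $\mu>0$ with $c_\infty\simeq\sqrt{2a/\mu}$ at small $\mu$. At $\mu=0$ it predicted $c\simeq\sqrt{2\ln t}$ (for $a=1$). The equation treats the clusters ahead of a new car as Poisson distributed, and it contains no information on masses. We know of no later solution of this model.

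Here we extend the main result of Ref. [2], the asymptotic joint distribution, to traffic with input. We prove the predicted threshold and exponents, and show that both predicted amplitudes are incorrect. Our method compares the gaps between clusters with the fragments of an interval that breaks at a rate proportional to its squared length. That fragmentation process and its Gaussian solution are classical [9-11]. Gaps between static islands in deposition models have been analyzed through fragmentation in real time [12,13]. In the present problem gaps also move and merge, and the comparison works because we order the cars by velocity instead.

Section II defines the model and states the results. Section III derives bounds valid at all times. Sections IV and V solve the marginal case, and Section VI treats $\mu\ne0$. Three longer arguments are placed in the Appendices.

## II. Scaling Analysis

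The road is empty at $t=0$. Point-like cars are injected according to a Poisson process of intensity $P_0(v)\,dx\,dt\,dv$, where $P_0$ is a probability density on $v>0$ and

$$P_0(v)\simeq av^\mu\quad(v\to0),\qquad a>0,\ \ \mu>-1. \tag{1}$$

We write $\simeq$ when a ratio tends to one, and $\asymp$ when it stays between positive constants. The letter $C$ denotes constants depending only on $P_0$.

A car moves at its intrinsic velocity until it meets the trajectory of a slower car, which it then follows. A cluster thus moves with the intrinsic velocity of its leader. Its mass is the number of its cars. We use three properties repeatedly.

1. The cars slower than $v$ are unaffected by all other cars.
2. Trajectories never cross, and their speeds are positive and nonincreasing.
3. The trajectories in a quadrant $x\le x_0$, $t\le t_0$ depend only on injections in that quadrant.

Among cars slower than a given bound, only finitely many influence a bounded region. The trajectories can therefore be constructed in order of increasing velocity.

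Let $P(v,t)$ be the density of clusters of velocity $v$, and $Q_m(v,t)$ the density of those with mass at least $m$. Put $N(v,t)=\int_0^vP(w,t)\,dw$ and $c(t)=N(\infty,t)$. Let $S(v,\tau,t)$ be the probability that a car of velocity $v$, injected at time $t-\tau$, is still a leader at time $t$.

A heuristic estimate identifies the scales. In a time $\tau$, a car of small velocity $v$ sweeps a space-time area of order $v\tau^2$, in which slower cars appear at a rate of order $v^{\mu+1}$. This suggests a lifetime, a free path and a mass

$$\tau_v=v^{-(\mu+2)/2},\qquad \ell_v=v\tau_v=v^{-\mu/2},\qquad m\sim\ell_v\tau_v=v^{-(\mu+1)}. \tag{2}$$

At $\mu=0$ all velocity scales contribute comparably, so neighboring clusters have very different speeds. Slower clusters then act as static walls, and faster ones subdivide the gaps between them. The remainder of the paper proves the following statements.

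**Marginal case, $\mu=0$.** The concentration obeys

$$c(t)\simeq\sqrt{\frac{\pi a}{2}\ln t}. \tag{3}$$

Set $\lambda=a\ln(vt)$. In the *marginal limit* $v\to0$, $vt\to\infty$,

$$S\Big(v,\frac{z}{v\sqrt\lambda},t\Big)\to G(z)\equiv\int_z^\infty(r-z)e^{-r^2/2}dr,\qquad P(v,t)\simeq\frac av\sqrt{\frac{\pi}{8\lambda}}. \tag{4}$$

If also $\lambda v\to0$, and $\lambda vm$ tends to a positive constant, then

$$Q_m(v,t)\simeq\frac av\sqrt{\frac{\pi}{8\lambda}}\;E_2(\lambda vm),\qquad E_2(y)=\int_0^1e^{-y/u}du. \tag{5}$$

These conditions on $v$ cover all but a vanishing fraction of the clusters.

**Steady case, $\mu>0$.** The limits $P_\infty(v)$, $Q_m(v,\infty)$ and $c_\infty<\infty$ exist. For $v\to0$ and $m\to\infty$,

$$P_\infty(v)\asymp v^{\mu/2-1},\qquad \int_0^\infty Q_m(v,\infty)\,dv\asymp m^{-\mu/(2\mu+2)}. \tag{6}$$

For the pure power law $P_0=av^\mu$ on $(0,1)$, where $a=\mu+1$,

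$$\sqrt{\frac{\pi a}{2\mu}}\le c_\infty\le\sqrt{1+\mu}\,\sqrt{\frac{\pi a}{2\mu}}. \tag{7}$$

**Self-similar case, $\mu<0$.** Let $\beta=2/(\mu+2)$. Let $\Phi_t$ be $t^{1-\beta}$ times the density of clusters in the variables $V=vt^\beta$ and $M=m/t^{2-\beta}$. Then

$$\Phi_t\to\Phi\ \text{ weakly},\qquad \int M\,d\Phi=1, \tag{8}$$

where $\Phi$ is a finite measure depending only on $a$ and $\mu$. In particular, $c(t)\,t^{\mu/(\mu+2)}$ has a positive finite limit.

## III. The Car Survival Probability

Averages over cars are computed with the Mecke formula [14]. For a Poisson process $\Pi$ of intensity $\nu$ and $f\ge0$, it states that

$$\Big\langle\sum_{p\in\Pi}f(p,\Pi\setminus\{p\})\Big\rangle=\int\langle f(p,\Pi)\rangle\,\nu(dp).$$

In other words, we insert a test car and integrate over its injection data. For example,

$$P(v,t)=P_0(v)\int_0^tS(v,\tau,t)\,d\tau. \tag{9}$$

Here $S$ is the probability that no slower trajectory meets the segment from $(-v\tau,t-\tau)$ to $(0,t)$. It is nonincreasing in $\tau$, and we set it to zero for $\tau>t$.

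We begin with exclusion-zone estimates of the kind used in Ref. [2]. Let $H(v,x,t)$ be the probability that a given interval of length $x$ contains no cluster slower than $v$ at time $t$. A slower car that meets the segment lies in $[-v\tau,0]$ at time $t$. Conversely, a cluster slower than $w<v$ that lies in $(-v\tau,-w\tau)$ at time $t-\tau$ must meet the segment. Hence

$$H(v,v\tau,t)\le S(v,\tau,t)\le H\big(w,(v-w)\tau,t-\tau\big). \tag{10}$$

Define $F(v)=\int_0^vP_0(w)\,dw$ and $B(v)=\int_0^v(v-w)P_0(w)\,dw$. A car of velocity $v'<v$, injected at time $t-\theta$ in $(-v\theta,-v'\theta)$ with $\theta<\tau$, meets the segment whether or not it is slowed. These injection points fill an area $(v-v')\tau^2/2$. For $w\le v$, the segment therefore avoids all cars slower than $w$ with probability at most $e^{-B(w)\tau^2/2}$. In particular,

$$S\le e^{-B(v)\tau^2/2},\qquad P(v,t)\le P_0(v)\min\Big\{t,\sqrt{\pi/2B(v)}\Big\}. \tag{11}$$

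Similarly, a car slower than $v$ injected at time $t-\theta$ in $[0,x-v\theta]$ lies in $[0,x]$ at time $t$. Thus

$$H(v,x,t)\le\exp\big[-\tfrac12F(v)\,x\min(t,x/v)\big]. \tag{12}$$

Counting clusters in the interval gives, for $0\le w<v$,

$$H(v,x,t)\ge H(w,x,t)-x\,[N(v,t)-N(w,t)]. \tag{13}$$

We now derive the central inequality. Fix $u\in[v,\infty]$ and consider the space-time segment

$$\Gamma=\{(y,\,t+y/u):0\le y\le\Lambda\}.$$

For $w\le v$, the clusters slower than $w$ cross $\Gamma$ at finitely many points and cut $[0,\Lambda]$ into pieces of lengths $\ell_j$. By property 1, raising $w$ only adds cuts. For fixed $r>0$, let $Z_w$ be the total length of the pieces longer than $r$.

Take a test car of velocity $w$ whose free path reaches the point $y$ of $\Gamma$ after a flight time $\tau$. The change of variables from its injection point to $(y,\tau)$ has Jacobian $1-w/u$. Let $A(y)$ be the measure of the set of flight times for which it arrives as a leader. Let $\Delta(y)\ge0$ be the decrease of $Z_w$ caused by a cut at $y$. The Mecke formula gives, for almost every $w$,

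$$\frac{d\langle Z_w\rangle}{dw}=-\Big(1-\frac wu\Big)P_0(w)\Big\langle\int_0^\Lambda A(y)\Delta(y)\,dy\Big\rangle, \tag{14}$$

with $\langle Z_w\rangle$ absolutely continuous.

Let $D$ be the distance from $y$ to the left end of its piece. Any slower car that obstructs the test car goes on to cross the line of $\Gamma$ at a position in $[y-w\tau,y]$. This is impossible if $w\tau<D$. For $w\ge\Lambda/t$, all such flight times correspond to positive injection times. Therefore $A(y)\ge D/w$.

In a piece of length $\ell\le r$ we have $\Delta=0$. In a piece of length $\ell>r$,

$$\Delta=D\,\mathbf 1_{D\le r}+(\ell-D)\,\mathbf 1_{\ell-D\le r}.$$

This is symmetric under $D\to\ell-D$, so

$$\int_0^\ell D\,\Delta\,dD=\frac\ell2\int_0^\ell\Delta\,dD=\frac{r^2}{2}\,\ell .$$

Summing over pieces turns Eq. (14) into a closed differential inequality. Its solution is

$$\langle Z_v\rangle\le\Lambda e^{-\sigma r^2/2},\qquad \sigma=\int_{\Lambda/t}^v\Big(\frac1w-\frac1u\Big)P_0(w)\,dw, \tag{15}$$

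where $\sigma=0$ if $v\le\Lambda/t$. Now use the identities

$$(\ell-x)_+=x\int_x^\infty r^{-2}\,\ell\,\mathbf 1_{\ell>r}\,dr,\qquad G(z)=z\int_z^\infty r^{-2}e^{-r^2/2}dr .$$

They convert Eq. (15) into

$$\Big\langle\sum_j(\ell_j-x)_+\Big\rangle\le\Lambda\,G(x\sqrt\sigma). \tag{16}$$

For later use, note that $G(0)=1$, $G'(0)=-\sqrt{\pi/2}$, $G(z)\le e^{-z^2/2}$ and $\int_0^\infty G\,dz=\sqrt{\pi/8}$.

When $u=\infty$, the left side of Eq. (16) equals $(\Lambda-x)H$. Thus

$$H(v,x,t)\le\frac{G(x\sqrt\sigma)}{1-x/\Lambda},\qquad\sigma=\int_{\Lambda/t}^v\frac{P_0(w)}{w}\,dw,\qquad x<\Lambda. \tag{17}$$

Comparing with $H\ge1-xN$ as $x\to0$ yields

$$N(v,t)\ge\sqrt{\pi\sigma/2}-1/\Lambda. \tag{18}$$

Equation (1) has not been used in this section. For any input density, letting $t\to\infty$ and then $\Lambda\to\infty$ gives

$$\liminf_{t\to\infty}c(t)^2\ge\frac\pi2\int_0^\infty\frac{P_0(v)}{v}\,dv. \tag{19}$$

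## IV. The Marginal Velocity Distribution

Let $\mu=0$ and take the marginal limit. Write $x=v\tau$ and $z=x\sqrt\lambda$.

For $x\le1$, apply the upper bound in Eq. (10) with $w=v/\lambda$, and then Eq. (17) with $\Lambda=2$. Since $t-\tau\simeq t$ and $\ln\lambda=o(\lambda)$, we have $\sigma\simeq\lambda$ uniformly in $x$. Hence

$$S\le\frac{G\big((1-o(1))z\big)}{1-x/2},\qquad x\le1. \tag{20}$$

For $x>1$, monotonicity in $\tau$ and Eq. (11) give $S\le\min(2e^{-\lambda/4},e^{-ax^2/5})$. The integral of this bound over $z$ tends to zero. Consequently

$$\limsup S\le G(z),\qquad \lim_{L\to\infty}\limsup\int_L^\infty S\,dz=0. \tag{21}$$

Equation (9) now gives

$$P(v,t)=\frac{P_0(v)}{v\sqrt\lambda}\int_0^\infty S\,dz\le(1+o(1))\,\frac av\sqrt{\frac{\pi}{8\lambda}}. \tag{22}$$

For any $\epsilon>0$, this holds with the factor $1+\epsilon$ throughout a range $K/t\le v\le v_0$, with $K$ and $v_0$ fixed. By Eq. (11), velocities outside this range contribute a bounded amount to the concentration. Integrating Eq. (22) thus bounds $N$ above by $(1+o(1))\sqrt{\pi\lambda/2}$. Equation (18) with $\Lambda=1$ gives the matching lower bound, so

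$$N(v,t)\simeq\sqrt{\pi\lambda/2}. \tag{23}$$

The same two bounds, taken over all velocities, prove Eq. (3).

Since the two bounds agree, Eq. (17) must be asymptotically an equality. Appendix A shows that indeed

$$H(v,z/\sqrt\lambda,t)\to G(z). \tag{24}$$

Combined with Eqs. (10) and (21), this proves the first part of Eq. (4). The second part follows from the identity in Eq. (22) and the tail estimate in Eq. (21).

We also obtain the gap distribution. Take $v=1/\ln t$, for which $c-N=o(\sqrt{\ln t})$. Equations (13) and (24) give $H(\infty,z/\sqrt{a\ln t},t)\to G(z)$. The function $H$ is convex in $x$, and $-\partial_xH$ is the density of gaps longer than $x$. Derivatives of convex functions converge along with the functions. A typical gap, multiplied by $\sqrt{a\ln t}$, therefore has the limiting density

$$\sqrt{2/\pi}\;e^{-z^2/2},\qquad z>0. \tag{25}$$

The clusters are thus more evenly spaced than Poisson points, which explains the error in the closure of Ref. [2].

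## V. The Marginal Mass-Velocity Distribution

Assume in addition that $\lambda v\to0$. Measure lengths in units of $\lambda^{-1/2}$ and times in units of $(v\sqrt\lambda)^{-1}$, and place the observation time at zero. The test car is injected at $(-z,-z)$ and heads for the origin at unit speed. The injection rate per unit area is $1/(\lambda v)$, which diverges.

Let $D$ now be the distance from the origin back to the nearest cluster slower than $v$ at time zero. By Eq. (24), $\mathrm{Prob}(D>y)\to G(y)$.

Fix $L>z+1$, and set $R=[-L,0]^2$ and $K=\lambda^{1/4}$. Call speeds below $1/K$ *slow* and speeds above $K$ *fast*. The mean number of non-fast cars injected in $R$ is $O(K/\lambda)$. By Eq. (22), clusters with speeds in $[1/K,K]$ have density $O(\ln K/\lambda)$ in these units. The mean number of them entering $R$ through its bottom or left side is therefore $O(K\ln K/\lambda)$.

By property 3, inserting the test car does not change what enters $R$. So, with probability tending to one, every leader in $R$ is of one of three kinds: the test car, a fast car, or a slow car injected outside $R$. We work on this event and assume $D<L-1$. The latter restriction is removed by letting $L\to\infty$ at the end.

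The cluster at $-D$ is then slow. It moves less than $L/K$ between times $-L$ and $0$, and its leader exists throughout this period. We call it the wall. The test car survives if $D>z$, and it is stopped if $D<z-L/K$. The intermediate range has vanishing probability.

Suppose $D>z$, and consider two regions:

- the region between the wall and the test car, at times in $(-z,0)$;
- the region between the wall and $x=-z$, at times in $(-L,-z)$.

A slow cluster in either region would lie in $(-D,0)$ at time zero, contradicting the definition of $D$. All clusters in these regions are therefore fast. It follows that every car injected in the first region before time $-L/K$ joins the test car by time zero.

Conversely, any car that joins the test car was always ahead of the wall, and it approached the test car from behind. It cannot have been injected before time $-z-L/K$, since it would then have traveled farther than $L$ inside the second region.

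The mass, less one, thus lies between the numbers of fast cars injected in two sets determined by the wall. Both sets have area $Y+O(L^2/K)$, where

$$Y=\int_{-z}^0(D+t')\,dt'=\tfrac12\big[D^2-(D-z)^2\big]. \tag{26}$$

Fast injections are independent of the wall. The law of large numbers for Poisson counts gives $\lambda vm-Y\to0$ in probability.

It remains to integrate over $z$, with the tail controlled by Eq. (21). Among clusters of velocity $v$, the pair $(z,D)$ has the limiting density

$$\sqrt{8/\pi}\int_D^\infty e^{-r^2/2}dr,\qquad 0<z<D .$$

Substituting $D-z=\xi D$ and integrating over $D<r$ gives, for every integer $k\ge0$,

$$\langle Y^k\rangle=\sqrt{\frac8\pi}\;\frac{2^{-k}}{2k+2}\int_0^1(1-\xi^2)^kd\xi\int_0^\infty r^{2k+2}e^{-r^2/2}dr=\frac{k!}{k+1}. \tag{27}$$

Here the two integrals equal $\Gamma(\tfrac32)\,k!/\Gamma(k+\tfrac32)$ and $2^{k+1/2}\,\Gamma(k+\tfrac32)$.

These are the moments of the product of a uniform variable on $(0,1)$ and an independent unit exponential. Their generating function converges near zero, so they determine the distribution. Hence $\mathrm{Prob}(Y>y)=E_2(y)$, which proves Eq. (5). The scaled mass $\lambda vm$ has the limiting density $E_1(y)=\int_y^\infty e^{-r}dr/r$.

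## VI. Steady and Self-Similar Traffic

For $\mu>0$, the bound in Eq. (11) is integrable over $v$, uniformly in $t$. For small $v$ it gives

$$P(v,t)\le Cv^{\mu/2-1},\qquad N(v,t)\le C/\ell_v. \tag{28}$$

Boundedness does not by itself imply convergence, since ever slower cars carry information from the remote past. Appendix B shows that this information is screened. The trajectories and masses in a bounded space-time window ending at time $t$ converge in total variation, with or without a test car. Dominated convergence then gives the limits $S_\infty$, $P_\infty$, $Q_m(v,\infty)$ and $c_\infty$.

Equations (10) and (13) give $S\ge1-v\tau N(v,t)$. With Eqs. (9) and (28), this proves the first part of Eq. (6).

For the mass tail, let $\rho(t)$ be the density of cars whose current speed is at least $2w$. Such a car, if its age is $\tau$, had no cluster slower than $w$ within a distance $w\tau$ ahead when it was injected. By Eq. (12),

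$$\rho(t)\le\int_0^t\exp\big[-\tfrac12wF(w)\,\tau\min(\tau,t-\tau)\big]d\tau .$$

The range $\tau>t/2$ contributes at most $4/[wF(w)t]$, so $\limsup\rho\le C\tau_w$. The density of clusters of mass at least $m$ is at most $N(2w,t)+\rho/m$. Choosing $w=m^{-1/(\mu+1)}$ gives the upper bound in the second part of Eq. (6). The lower bound is proved in Appendix B.

To bound $c_\infty$ from above, take $u=v$ in Eq. (16), so that $\Gamma$ is parallel to the path of the test car. The left side is then $\int_x^\Lambda S(v,x/v,t+y/v)\,dy$. Letting $t\to\infty$ and then $\Lambda\to\infty$ gives

$$S_\infty(v,\tau)\le G\big(v\tau\sqrt{\sigma_v}\big),\qquad\sigma_v=\int_0^v\Big(\frac1w-\frac1v\Big)P_0(w)\,dw .$$

Together with Eqs. (9) and (19), this yields

$$\Big[\frac\pi2\int_0^\infty\frac{P_0(v)}v\,dv\Big]^{1/2}\le c_\infty\le\sqrt{\frac\pi8}\int_0^\infty\frac{P_0(v)}{v\sqrt{\sigma_v}}\,dv. \tag{29}$$

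For the pure power law, $\sigma_v=av^\mu/[\mu(\mu+1)]$, and Eq. (29) becomes Eq. (7). Thus $c_\infty\simeq\sqrt{\pi a/2\mu}$ as $\mu\to0$, in place of the predicted $\sqrt{2a/\mu}$.

For $\mu<0$, the velocity distribution is concentrated at $v\sim t^{-\beta}$. Much faster cars are absorbed almost at once, so the mass of a cluster measures the space-time area that drains into it. Appendix C makes this precise and proves Eq. (8).

## VII. Conclusion

Ordering cars by velocity turns traffic with input into a process that only adds cuts to a line, at a rate bounded below by that of a soluble fragmentation model. At $\mu=0$ the comparison is asymptotically exact. It yields the survival probability, the gap distribution and the joint mass-velocity distribution in closed form. The closure of Ref. [2] locates the transition correctly, but overestimates the marginal concentration by a factor $2/\sqrt\pi$.

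Away from the marginal point, we have proved that the limiting distributions exist and have found their exponents, but we have no closed forms for them. The amplitude of the steady mass tail and the corrections to Eq. (3) also remain open.

## Appendix A: Derivation of Eq. (24)

Equation (17) with $\Lambda=1$ gives $\limsup H(v,z/\sqrt\lambda,t)\le G(z)$. For the converse, fix $0<\delta<1/4$ and $L>0$. Set

$$w=v(vt)^{-2\delta},\qquad v_1=v(vt)^{-\delta}.$$

Consider a velocity $u\in[v_1,v]$ and an age $\tau=z/(u\sqrt\lambda)$ with $z\le L$.

Suppose an interval of length $X$ contains no cluster slower than $w$ at time $t-\tau$. Unless a car slower than $w$ is injected into it, the interval with its leftmost length $w\tau$ removed is still empty of such clusters at time $t$. Taking $X=(u-w)\tau$ in Eq. (10) gives

$$S(u,\tau,t)\le H\big(w,(u-2w)\tau,t\big)+F(w)\,u\tau^2. \tag{A1}$$

Both $w/u$ and the last term tend to zero, uniformly in $u$ and $z$. Since $a\ln(ut)$ lies between $3\lambda/4$ and $\lambda$, Eq. (21) controls the ages with $z>L$. Equation (9) then gives

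$$P(u,t)\le\frac{a}{u\sqrt\lambda}\Big[\int_0^LH(w,z/\sqrt\lambda,t)\,dz+\eta(L)+o(1)\Big], \tag{A2}$$

where $\eta(L)$ is independent of $\delta$ and tends to zero as $L\to\infty$.

Integrate over $u\in[v_1,v]$. On the right, $\int a\,du/u=\delta\lambda$. On the left, Eq. (23) gives

$$N(v,t)-N(v_1,t)\simeq\sqrt{\pi\lambda/2}\,\big(1-\sqrt{1-\delta}\big)\ge\delta\sqrt{\pi\lambda/8}.$$

The integral in Eq. (A2) therefore has lower limit at least $\sqrt{\pi/8}-\eta(L)$.

By Eqs. (13) and (23), replacing $w$ by $v$ lowers its integrand by at most $3\delta z$ in the limit. Letting $\delta\to0$, we find

$$\liminf\int_0^LH(v,z/\sqrt\lambda,t)\,dz\ge\sqrt{\pi/8}-\eta(L).$$

The integrands are bounded and monotone in $z$, so every sequence has a pointwise convergent subsequence. Any limit $g$ satisfies $g\le G$ and $\int_0^\infty g\ge\int_0^\infty G$. Since $g$ is monotone and $G$ is continuous, $g=G$ for all $z>0$.

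## Appendix B: Convergence to the Steady State

Let $\mu>0$. Place the observation window in the quadrant $x\le0$, $t\le0$. Compare two systems built from the same Poisson process, with the input switched on at times $-T$ and $-T'$. We use a multiscale regeneration argument.

Fix $0<\delta<1$. For small $w$, set

$$h=\delta\ell_w,\qquad\theta=\delta\tau_w=h/w,\qquad R_w=[-h,0]\times[-\theta/8,0],$$

and take $T,T'>\theta$. Call a car with velocity in $[w,64w)$ a *candidate* if it is injected in $R_w$, or if in at least one system its free path reaches $R_w$ without meeting a car slower than $w$. Every leader in this velocity band that visits $R_w$ is a candidate.

Given the cars slower than $w$, the candidates form a Poisson process. Denote their mean number by $n_w$. Let $I_w$ be the event that $n_w\le1$ and no car slower than $w$ visits $R_w$ in either system.

Clusters slower than $w$ have density at most $C/\ell_w$, by Eq. (28). By the estimate preceding Eq. (11), cars in the band whose free paths have met no car slower than $w$ have density at most

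$$F(64w)\sqrt{\pi/2B(w)}\le C/\ell_w .$$

Count both kinds as they enter through the bottom or the left side of $R_w$, or are injected inside it. The mean total is at most $C\delta$. Markov's inequality gives

$$\mathrm{Prob}(I_w)\ge1-C\delta. \tag{B1}$$

Let $W_w$ be the event that $I_w$ holds and there is exactly one candidate, with velocity in $[w,2w]$ and injection point in

$$[-7h/8,-3h/4]\times[-\theta/8,-\theta/16].$$

This set of injection data has Poisson measure $h\theta[F(2w)-F(w)]/128\asymp\delta^2$. Given the cars slower than $w$, the probability of $W_w$ is therefore at least $p\,\mathbf 1_{I_w}$. Here $p=p(\delta)\in(0,1)$ does not depend on $w$, $T$ or $T'$.

On $W_w$, the candidate acts as a wall. In both systems it remains a leader until time zero and stays in $x\le-h/2$. Every other cluster in $R_w$ has speed at least $64w$.

Draw the line of velocity $64w$ that leaves the wall at time $-\theta/16$. Let $\Omega$ be the part of $R_w$ after that time which lies strictly ahead of the wall and strictly behind this line. No trajectory can enter $\Omega$:

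- it cannot pass the wall;
- it cannot move leftward through $x=0$;
- it is too fast to be overtaken by the line.

The trajectories and masses in $\Omega$ are thus determined by the wall and by the injections in $\Omega$, and they coincide in the two systems. The set $\Omega$ contains $(-h/2,0]\times[-\theta/32,0]$, and so contains the window when $w$ is small. A test car in the window changes nothing in this argument once $64w$ is below its velocity.

Now take $n$ consecutive small scales $w=64^{-k}$, and reveal the cars in order of increasing velocity. The event $W_w$ is determined by the cars slower than $64w$. Successive conditioning therefore gives

$$\Big\langle\prod_w(1-\mathbf 1_{W_w})(1-p)^{-\mathbf 1_{I_w}}\Big\rangle\le1 .$$

By Eq. (B1), fewer than $n/2$ of the events $I_w$ occur with probability at most $2C\delta$. For all large $T$ and $T'$, the two systems consequently disagree in the window with probability at most

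$$(1-p)^{n/2}+2C\delta. \tag{B2}$$

Choosing first $\delta$ small and then $n$ large shows that the laws in the window are Cauchy in total variation.

For the lower bound on the mass tail, take $T=T'$ and fix $\delta$ so that $\mathrm{Prob}(W_w)\ge p/2$. On $W_w$, every car faster than $64w$ injected in

$$[-h,-7h/8]\times[-\theta/16,-\theta/32]$$

joins the wall by time zero. The number of these cars is independent of $W_w$. It is Poisson, with mean $\simeq h\theta/256$, which diverges as $w\to0$.

For small $w$, the interval $[-h,0]$ therefore contains a cluster of mass at least $m=h\theta/512$ with probability at least $p/4$. The density of such clusters is at least $p/(4h)\asymp m^{-\mu/(2\mu+2)}$.

## Appendix C: Derivation of Eq. (8)

Let $\mu<0$. Measure time in units of $t$ and length in units of $t^{1-\beta}$. The total injection rate becomes $n=t^{2-\beta}\to\infty$. On every bounded range of $V$, the injection intensity converges in $L^1$ to $aV^\mu$.

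By Eq. (11), the cluster density is bounded at all rescaled times $s\le1$. The density of clusters faster than $K$ is at most $CK^{\mu/2}+o(1)$.

Fix a large $K$ and put $L=K^{-\mu/4}$. For a point $(X,s)$, consider the nearest cluster ahead of it that is slower than $K$. If this cluster is within a distance $L$, assign the point to the cluster $i$ that contains it at time 1. Let $A_i$ be the area assigned to $i$. It vanishes for clusters faster than $K$.

We have $A_i\le L+K$, and $A_i$ depends only on the cars slower than $K$ in a bounded neighborhood. Those cars converge in total variation. The density of pairs $(V_i,A_i)$ with $V_i<K$ therefore converges to a measure $\Phi^K$, which depends only on $a$, $\mu$ and $K$.

Consider a car faster than $K$, injected at $(X,s)$, and the following four exceptions:

1. $s>1-2L/K$.
2. No cluster slower than $K$ lies within a distance $L$ ahead.
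3. A cluster with velocity in $[K/2,K]$ lies within a distance $L$ ahead.
4. A car slower than $K$ is injected in $[X,X+2L]\times[s,s+2L/K]$.

If none of them occurs, the car moves at speed at least $K$ until it joins the nearest cluster ahead that is slower than $K$. It does so within a time $2L/K$, and so ends in its assigned cluster.

Average over $s$, using Eq. (12) with velocity 1 for the second exception. Cars slower than $K$ form a vanishing fraction of all cars. The limiting fraction of cars that do not end in an assigned cluster in this way is at most

$$\epsilon_K=C\big(L/K+1/L+LK^{\mu/2}+L^2K^\mu\big),$$

and $\epsilon_K\to0$ as $K\to\infty$.

Let $n_i$ be the number of cars faster than $K$ injected in the area assigned to $i$. Given the slower cars, $n_i$ is Poisson with mean $(n-O(1))A_i$. In what follows, sums over $i$ are taken per unit length, so that $\langle\sum_iA_i\rangle\le1$.

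The Cauchy-Schwarz inequality and the bounded cluster density give $\langle\sum_i|n_i/n-A_i|\rangle\to0$. Each exceptional car contributes at most 2 to $\sum_i|m_i-n_i|$. With $M_i=m_i/n$, translation invariance then yields

$$\limsup_{t\to\infty}\Big\langle\sum_i|M_i-A_i|\Big\rangle\le2\epsilon_K. \tag{C1}$$

For any bounded Lipschitz function $f(V,M)$, it follows that

$$\limsup_{t\to\infty}\Big|\int f\,d\Phi_t-\int f\,d\Phi^K\Big|\le C_f\,\big(\epsilon_K+K^{\mu/2}\big).$$

Since $K$ is arbitrary, $\int f\,d\Phi_t$ converges, and its limit depends only on $a$ and $\mu$. The measures $\Phi_t$ are tight, by the velocity bound above and by mass conservation, $\int M\,d\Phi_t=1$. They therefore converge weakly to a finite measure $\Phi$. Finally, Eq. (C1) and $A_i\le L+K$ make $M$ uniformly integrable, so $\int M\,d\Phi=1$.

## References

1. G. F. Newell, *Oper. Res.* **7**, 589 (1959).
2. E. Ben-Naim, P. L. Krapivsky, and S. Redner, *Phys. Rev. E* **50**, 822 (1994); arXiv:cond-mat/9402054. The predictions for input are in Section VI of the arXiv version, Eqs. (36), (39) and (45).
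3. J. Krug and P. A. Ferrari, *J. Phys. A* **29**, L465 (1996).
4. M. R. Evans, *Europhys. Lett.* **36**, 13 (1996).
5. E. Ben-Naim and P. L. Krapivsky, *Phys. Rev. E* **56**, 6680 (1997).
6. E. Ben-Naim and P. L. Krapivsky, *Phys. Rev. E* **59**, 88 (1999).
7. I. Ispolatov and P. L. Krapivsky, *Phys. Rev. E* **62**, 5935 (2000).
8. E. Ben-Naim and P. L. Krapivsky, "Kinetic theory of traffic flows," arXiv:cond-mat/0203524.
9. A. F. Filippov, *Theory Probab. Appl.* **6**, 275 (1961).
10. R. M. Ziff and E. D. McGrady, *J. Phys. A* **18**, 3027 (1985).
11. M. D. Brennan and R. Durrett, *Probab. Theory Relat. Fields* **75**, 109 (1987).
12. J. A. Blackman and P. A. Mulheran, *Phys. Rev. B* **54**, 11681 (1996).
13. N. Georgiou and A. R. Wade, "Deposition, diffusion, and nucleation on an interval," arXiv:2010.00671.
14. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chapter 4.
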